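\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{{\bf Z}}
\newcommand\R{{\bf R}}
\newcommand\C{{\bf C}}
\renewcommand\P{{\bf P}}
\newcommand\F{{\bf F}}
\newcommand\calK{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Convexity and Weil--Petersson curvature]
{Convexity and unbounded Weil--Petersson curvature for Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trenner and Wilson disproved a conjecture of Ooguri and Vafa by showing that,
for the mirror of the degree $24$ hypersurface in $\P(1,1,2,8,12)$, the
Weil--Petersson scalar curvature has no upper bound near the large complex
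structure limit point. We give a short proof. After a rescaling, the theorem
comes down to the concavity of the logarithm of one $3\times 3$ determinant.
We compute neither the curvature tensor nor the inverse of the metric, and we
use no special geometry. The method extends to arbitrary Picard number.

\medskip
\noindent{\bf Keywords}\ \ Weil--Petersson metric, scalar curvature,
mirror symmetry, Hessian determinant, log-concavity

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \
Primary 14J32, Secondary 14J33, 32Q25
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to explain, by an elementary convexity argument,
why the Weil--Petersson scalar curvature on the moduli space of a Calabi--Yau
threefold can take arbitrarily large positive values near a point of maximally
unipotent monodromy.

Let $V$ be a Calabi--Yau threefold, with $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=r$.
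Write $f(y)=y^3$ for the cubic form on $H^2(V,\R)$, $H$ for its Hessian
determinant, and $\calK(V)$ for the K\"ahler cone. The potential $-\log f$
defines a K\"ahler metric on $H^2(V,\R)+i\,\calK(V)$. Trenner and Wilson
\cite{TW} call it the asymptotic mirror Weil--Petersson (AMWP) metric, since it
models the Weil--Petersson metric of a mirror $V^\circ$ near large complex
structure limit.

Ooguri and Vafa \cite{OV} conjectured that the scalar curvature of moduli space
is non-positive near its points at infinity. Wilson \cite{W2} proposed
counterexamples, among them the mirror of the resolved hypersurface of degree
$24$ in $\P(1,1,2,8,12)$. The main theorem of \cite{TW}, Theorem 3.3 there,
confirms that in this case the scalar curvature is unbounded above. The proof
reaches the AMWP metric through the mirror map, an analysis of the coefficients
of the prepotential, and a comparison of curvature tensors. It then treats the
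AMWP metric in two ways. One is a computer algebra evaluation of the scalar
curvature. The other combines Wilson's formula \cite{W1} for the curvature of
the surface $f=1$ with an analogue, for ternary cubics, of Strominger's formula
\cite{St} for the curvature tensor.

That analogue was extended to all cubics by Trenner \cite{Tr}, and general
curvature formulae for such metrics were also given by Cort\'es, Dyckmanns and
Lindemann \cite{CDL}. The most direct earlier explanation of the divergence
that we know is due to Marchesano, Melotti and Paoloni \cite{MMP}; see also
\cite{CMP}. They use Strominger's formula to express the scalar curvature
through the norm of the Yukawa coupling, study the degeneration of the inverse
metric, and trace the divergence to shrinking divisors.

We take from \cite{TW} the example, the plan of passing to the AMWP metric, and
the idea of approaching a ray on which $H$ vanishes and $f$ does not. The
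simplification is the following. The AMWP scalar curvature is $-r^2$ plus the
trace of the Hessian of $-\log|H|$. In the example $-\log|H|$ is visibly
convex, so we may discard all terms of the trace but one. There is a direction
in which both $f$ and $H$ are affine, and the corresponding term can be read
off at sight.

In Section 1 we recall the form taken by the periods near large complex
structure limit. This classical input, which also underlies \cite{TW}, is all
that we need from mirror symmetry. In Section 2 we obtain the AMWP metric from
the periods by rescaling, without the mirror map or a prepotential. In Section
3 we prove the theorem of Trenner and Wilson (Theorem \ref{main}). We then show
that a similar convexity holds for every $V$, which extends their Theorem 3.7
to all values of $r$ (Theorem \ref{general}). No result of \cite{TW} is assumed.

\section{Periods of the mirror of a Calabi--Yau threefold}

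A \emph{framing} of $\calK(V)$ is a basis $J_1,\dots,J_r$ of $H^2(V,\Z)$ modulo
torsion which spans a cone $\sigma$ with $\Int\sigma\subset\calK(V)$. Given a
framing, we write
\[
t=x+iy=\sum_j t_jJ_j\in H^2(V,\R)+i\Int\sigma,\qquad z_j=e^{2\pi i t_j}.
\]
Let $\Lambda=\bigoplus_k H^{2k}(V,\C)$ be the even cohomology ring. It has
dimension $2r+2$, and by the hard Lefschetz theorem it is generated by the
$J_j$.

Consider a smooth family of Calabi--Yau threefolds $V^\circ$ over a small
punctured polydisc $0<|z_j|<\delta$, with a holomorphically varying non-zero
holomorphic $3$-form $\Omega$. On the universal cover, the Gauss--Manin
connection lets us regard $\Omega$ as a function of $t$ with values in a fixed
space $H^3(V^\circ,\C)$. We say that the family is \emph{asymptotically mirror}
to $(V,\sigma)$ if, under some linear isomorphism
$H^3(V^\circ,\C)\cong\Lambda$,
\begin{equation}\label{periods}
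\Omega(t)=e^{t}\,a(z),\qquad
\text{with $a$ holomorphic near $z=0$ and $a(0)=1$.}
\end{equation}
Here $a$ takes values in $\Lambda$, and the exponential and the product are
those of $\Lambda$. For toric hypersurfaces, \eqref{periods} is the shape in
which the method of Frobenius delivers the solutions of the Picard--Fuchs
equations \cite{HKTY1,HKTY2,HLY}. The one instance that we need is quoted as
Theorem \ref{HKTY}.

The next lemma records the standard reason why $z=0$ is then the large complex
structure limit point corresponding to $\sigma$.

\begin{lem}\label{mum}
Assume \eqref{periods}, with $\delta$ sufficiently small. Then the $z_j$ are
local coordinates on the complex moduli space of $V^\circ$, the monodromy about
$z_j=0$ is multiplication by $e^{J_j}$, and $z=0$ is a point of maximally
unipotent monodromy.
\end{lem}

\begin{proof}
Comparing dimensions gives $h^{2,1}(V^\circ)=r$. As $z\to0$, the vectors
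$e^{-t}\Omega$ and $e^{-t}\,\partial\Omega/\partial t_j$ tend to the independent
vectors $1$ and $J_j$. So the Kodaira--Spencer map is injective for small $z$,
and hence bijective.

We have $\Omega(t+J_j)=e^{J_j}\Omega(t)$. The span of the values of $\Omega$ is
therefore stable under each $e^{J_j}$, and so under each $J_j$. It is thus an
ideal containing a unit, and equals $\Lambda$. This identifies the monodromy.

By hard Lefschetz, the weight filtration of multiplication by a class in
$\Int\sigma$ has $W_0=W_1=H^6(V)$ and $W_2=H^4(V)\oplus H^6(V)$, of dimensions
$1$ and $r+1$. By Poincar\'e duality, the $J_j$ induce a basis of
${\rm Hom}(W_2/W_0,W_0)$. Together with unipotency, these are the conditions
defining maximally unipotent monodromy \cite[Section 5.2]{CK}.
\end{proof}

The \emph{Weil--Petersson metric} has K\"ahler potential
$-\log(\Omega,\Omega)$, where
$(\phi,\psi)=i\int_{V^\circ}\phi\wedge\bar\psi$. This Hermitian form is
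non-degenerate and invariant under monodromy, and $(\Omega,\Omega)>0$. For any
K\"ahler metric $g_{j\bar k}$, we take the scalar curvature to be the trace,
with respect to $g$, of the Ricci tensor
\begin{equation}\label{ricci}
R_{j\bar k}=-\,\partial^2\log\det g/\partial t_j\,\partial\bar t_k .
\end{equation}
Other conventions differ from this by a positive constant factor.

\section{The AMWP metric as a scaling limit}

For $y\in\calK(V)$, put
\[
G=-\Bigl(\frac{\partial^2\log f}{\partial y_j\,\partial y_k}\Bigr),
\]
so that the AMWP metric has matrix $G/4$. Any $\xi\in H^2(V,\R)$ may be written
as $\xi=\alpha y+\beta$, with $\alpha\in\R$ and $y^2\beta=0$. By the Hodge index
theorem, $|\beta|^2=-y\beta^2/y^3$ is a positive definite form on such classes
$\beta$. Hence
\begin{equation}\label{G}
G(\xi,\xi)=9\Bigl(\frac{y^2\xi}{y^3}\Bigr)^2-6\,\frac{y\,\xi^2}{y^3}
=3\alpha^2+6|\beta|^2
\end{equation}
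is indeed positive definite. The scalar curvature of the AMWP metric depends
only on $y$, and we denote it by $S(y)$.

\begin{lem}\label{limit}
Assume \eqref{periods}, and let $y\in\Int\sigma$. As $s\to+\infty$, the
Weil--Petersson scalar curvature at the point $t=isy$ tends to $S(y)$.
\end{lem}

\begin{proof}
Multiplication by $J_j$ is the logarithm of a unipotent isometry of the
Hermitian form, so $(J_j\phi,\psi)=-(\phi,J_j\psi)$. It follows that
\[
P(t):=(\Omega,\Omega)=(e^{t-\bar t}a,a)=(e^{2iy}a,a).
\]
It follows too that the class $p\in H^6(V)$ of a point, being killed by every
$J_j$, is orthogonal to all classes of positive degree. By non-degeneracy,
$(p,1)\ne0$.

Now replace $t$ by $st$ and let $s\to\infty$. The polynomial $s^{-3}e^{2isy}$
tends to $(2i)^3f(y)\,p/6$, and the holomorphic function
$a(e^{2\pi ist_1},\dots,e^{2\pi ist_r})$ tends to $1$. Both converge with all
derivatives, uniformly on compact subsets of $H^2(V,\R)+i\Int\sigma$. In the
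same sense, therefore,
\[
s^{-3}P(st)\longrightarrow\kappa f(y),
\]
where the constant $\kappa=(2i)^3(p,1)/6$ is non-zero, and hence positive.

The function $-\log\bigl(s^{-3}P(st)\bigr)$ is a potential for the pullback of
the Weil--Petersson metric under $t\mapsto st$. These pullbacks thus converge
smoothly to the AMWP metric, and so their scalar curvatures converge to $S$.
\end{proof}

The following formula is not new in substance. The determinant identity in its
proof is, for $r=3$, Lemma 3.5 of \cite{TW}; compare also \cite{CDL}.

\begin{lem}\label{trace}
The Hessian determinant $H$ has no zero on $\calK(V)$, and
\[
S=-r^2+\tr(G^{-1}B),\qquad\text{where}\quad
B=-\Bigl(\frac{\partial^2\log|H|}{\partial y_j\,\partial y_k}\Bigr).
\]
\end{lem}

\begin{proof}
Let $d$ be the gradient of $f$ and $M$ its Hessian matrix. Euler's identity
gives $My=2d$ and $d^{T}y=3f$, whence
\[
G=\frac{dd^{T}}{f^2}-\frac Mf=-\frac Mf\Bigl(I-\frac{y\,d^{T}}{2f}\Bigr).
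\]
As $yd^T/2f$ has rank one and trace $3/2$, the last factor has determinant
$-1/2$. So $\det G=|H|/2f^r$, and in particular $H\neq0$. By \eqref{ricci}, the
Ricci tensor is $(B-rG)/4$. Now take the trace with respect to $G/4$.
\end{proof}

A real linear change of coordinates multiplies $H$ by a positive constant. The
quadratic forms $G$ and $B$ may therefore be computed in any linear coordinates.

\section{Unbounded scalar curvature near large complex structure limits}

Convexity allows us to estimate $S$ from a single direction. For the main
theorem, only the case $\lambda=0$ of the following statement is needed.

\begin{prop}\label{one}
Suppose that $\log|H|+\lambda\log f$ is concave on $\calK(V)$, for some
$\lambda\ge0$. Then for every non-zero $\xi\in H^2(V,\R)$,
\[
S\ \ge\ -r(r+\lambda)+\frac{B(\xi,\xi)}{G(\xi,\xi)}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{trace}, $S+r(r+\lambda)$ is the trace with respect to $G$ of the
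positive semi-definite form $B+\lambda G$. Compute this trace in a
$G$-orthonormal basis beginning with a multiple of $\xi$, and keep only the
first term.
\end{proof}

\begin{example}\label{stu}
Let $V$ be the Calabi--Yau resolution of a general hypersurface of degree $24$
in $\P(1,1,2,8,12)$. It has $r=3$, and is a Weierstrass fibration over the
Hirzebruch surface $\F_2$, with a section $E\cong\F_2$ \cite{HKTY1,MV}.

We recall its K\"ahler cone and cubic form. Let $J_2$ and $J_3$ be the pullbacks
from $\F_2$ of a ruling and of a section of self-intersection $2$, and put
$J_1=E+2J_3$. By adjunction $J_1$ is trivial on $E$, and so all three classes
are nef. They are dual to three curves: an elliptic fibre, the $(-2)$-curve of
$E$, and a ruling of $E$. Hence they form a framing with $\Int\sigma=\calK(V)$,
the \emph{natural framing}. From $J_1^2=2J_1J_3$, $J_3^2=2J_2J_3$, $J_2^2=0$ and
$J_1J_2J_3=1$, we get
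\[
f=8y_1^3+6y_1^2y_2+12y_1^2y_3+6y_1y_2y_3+6y_1y_3^2 .
\]

In the coordinates $u=y_1$, $v=y_1+y_3$, $w=y_1+y_2+y_3$, the K\"ahler cone is
given by $0<u<v<w$, and
\begin{align*}
f&=6uvw+2u^3=6uv\Bigl(w+\frac{u^2}{3v}\Bigr),\\
H&=6^3\det\begin{pmatrix}2u&w&v\\ w&0&u\\ v&u&0\end{pmatrix}
=432\,uv\Bigl(w-\frac{u^2}{v}\Bigr).
\end{align*}
The function $u^2/v$ is convex for $v>0$. So the three factors $u$, $v$ and
$w-u^2/v$ are positive and concave on $\calK(V)$, and $\log H$ is concave. For
$\xi=\partial/\partial w$, we read off
\[
G(\xi,\xi)=\Bigl(w+\frac{u^2}{3v}\Bigr)^{-2},\qquad
B(\xi,\xi)=\Bigl(w-\frac{u^2}{v}\Bigr)^{-2}.
\]
Proposition \ref{one}, with $\lambda=0$, now gives
\begin{equation}\label{bound}
S\ \ge\ -9+\Bigl(\frac{vw+u^2/3}{vw-u^2}\Bigr)^{2}
\qquad\text{on }\calK(V).
\end{equation}
At $(u,v,w)=(1,1+\varepsilon,1+2\varepsilon)$, the right-hand side tends to
$+\infty$ as $\varepsilon\downarrow0$.
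\end{example}

The mirror $V^\circ$ of this threefold is a Calabi--Yau compactification of the
hypersurface $b_0+\sum_{k=1}^7b_kX^{\nu_k}=0$ in $(\C^*)^4$. Here
$\nu_1,\dots,\nu_4$ is the standard basis of $\Z^4$, and
\[
\nu_5=(-12,-8,-2,-1),\qquad \nu_6=(-3,-2,0,0),\qquad \nu_7=(-6,-4,-1,0).
\]
The toric coordinates on its moduli space attached to the natural framing are
\[
z_1=b_1^3b_2^2b_6/b_0^6,\qquad z_2=b_4b_5/b_7^2,\qquad z_3=b_3b_7/b_6^2 .
\]
Its periods were determined by Hosono, Klemm, Theisen and Yau \cite{HKTY1}, who
denote the model by $X_{24}(12,8,2,1,1)$. We quote the result in terms of the
Frobenius basis, for which see \cite{HKTY2} and \cite[(3.38)]{HLY}. A general
theorem identifying series of this kind with periods is proved in \cite{Ir}.

\begin{thm}[\cite{HKTY1,HKTY2,HLY}]\label{HKTY}
The family $V^\circ$ has $b_3=8$ and is smooth for small non-zero
$z_1,z_2,z_3$. For a suitable choice of $\Omega$, its periods over a basis of
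$H_3(V^\circ,\C)$ are the eight components of the convergent $\Lambda$-valued
series
\[
e^{t}\sum_{n\in\Z_{\ge0}^3}\frac{c(n+\rho)}{c(\rho)}\,z^n,
\qquad \rho_j=\frac{J_j}{2\pi i},
\]
where, writing $m!$ for $\Gamma(m+1)$,
\[
c(n)=\frac{(6n_1)!}
{(3n_1)!\,(2n_1)!\,(n_1-2n_3)!\;n_3!\,(n_3-2n_2)!\,(n_2!)^2}.
\]
\end{thm}

Of the coefficients, we use only the fact that the constant term is $1$.

\begin{thm}[Trenner--Wilson]\label{main}
Let $V$ be the resolution of a general hypersurface of degree $24$ in
$\P(1,1,2,8,12)$, and let $V^\circ$ be its mirror. The natural framing of
$\calK(V)$ determines a large complex structure limit point for the moduli
space of $V^\circ$. The Weil--Petersson scalar curvature is unbounded above on
every neighbourhood of this point.
\end{thm}

\begin{proof}
Theorem \ref{HKTY} gives \eqref{periods} for the natural framing, so by Lemma
\ref{mum} the point $z=0$ is the required limit point. Given $C>0$, use
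\eqref{bound} to choose $y\in\calK(V)=\Int\sigma$ with $S(y)>C$. As
$s\to\infty$, the points $t=isy$ have coordinates $z_j=e^{-2\pi sy_j}$ tending
to $0$. By Lemma \ref{limit}, the Weil--Petersson scalar curvature at these
points eventually exceeds $C$.
\end{proof}

\begin{rem}
Along the path in Example \ref{stu}, the bound \eqref{bound} has order
$\varepsilon^{-2}$. The exact expression for $S$, found by computer in
\cite[Example 3.2]{TW}, has order $\varepsilon^{-3}$. The rate plays no part in
the theorem.
\end{rem}

This completes the proof of the main theorem. We finish by showing that the
convexity seen in the example is, in a slightly weaker form, a general
phenomenon. It amounts to a lower bound for the Ricci curvature, of the kind
which is deduced in \cite{TW} from the Strominger-type formula. Here it comes
straight from the Hodge index theorem.

\begin{lem}\label{concave}
For any Calabi--Yau threefold $V$, the function $\log|H|+\frac13\log f$ is
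concave on $\calK(V)$.
\end{lem}

\begin{proof}
Fix $y\in\calK(V)$, and write $\xi=\alpha y+\beta$ as in \eqref{G}. The Hessian
matrix $M(y)$ is linear in $y$. Putting $A=M(y)^{-1}M(\xi)$, we therefore have
$H(y+\varepsilon\xi)=H(y)\det(I+\varepsilon A)$, and so $B(\xi,\xi)=\tr A^2$.

The operator $A$ is self-adjoint for the form
$\langle\eta,\eta'\rangle=y\eta\eta'/y^3$, whose matrix is a multiple of $M(y)$.
Also $Ay=\xi$, because $M(\xi)y=M(y)\xi$. Choose a basis beginning with $y$ in
which this form is ${\rm diag}(1,-1,\dots,-1)$. Then
\[
A=\begin{pmatrix}\alpha&-\beta^{T}\\ \beta&D\end{pmatrix}
\]
with $D$ real symmetric. Hence $B(\xi,\xi)=\alpha^2-2|\beta|^2+\tr D^2$, and
\eqref{G} gives
\[
B(\xi,\xi)+\tfrac13G(\xi,\xi)=2\alpha^2+\tr D^2\ge0. \qedhere
\]
\end{proof}

\begin{thm}\label{general}
Let $V$ be a Calabi--Yau threefold with a nef class $J$ such that $f(J)>0$ and
$H(J)=0$. Then $S(J+\varepsilon\omega)\to+\infty$ as $\varepsilon\downarrow0$,
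for every K\"ahler class $\omega$. If moreover $J$ lies in the closed cone
$\sigma$ of a framing, then any family asymptotically mirror to $(V,\sigma)$ has
Weil--Petersson scalar curvature unbounded above on every neighbourhood of
$z=0$.
\end{thm}

\begin{proof}
By Lemma \ref{trace}, the polynomial $H(J+\varepsilon\omega)$ is non-zero for
$\varepsilon>0$. It therefore vanishes at $\varepsilon=0$ to some finite order
$m\ge1$. At the point $y=J+\varepsilon\omega$, we then have
\[
B(\omega,\omega)=-\frac{d^2}{d\varepsilon^2}\log|H|=\frac m{\varepsilon^2}+O(1),
\qquad
0<G(\omega,\omega)=-\frac{d^2}{d\varepsilon^2}\log f=O(1).
\]
The first assertion follows from Lemma \ref{concave} and Proposition \ref{one},
with $\lambda=\frac13$ and $\xi=\omega$. For the second, take
$\omega\in\Int\sigma$ and apply Lemma \ref{limit}, as in the proof of Theorem
\ref{main}.
\end{proof}

\begin{example}
Suppose that a birational morphism from $V$ to a projective variety contracts a
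surface $E$ to a point, and let $J$ be the pullback of an ample class. Then
$f(J)>0$. Since $J$ is trivial on $E$, the non-zero class of $E$ lies in the
kernel of $M(J)$, and $H(J)=0$. So the AMWP scalar curvature is unbounded above,
whatever the value of $r$. For primitive contractions with $r=3$, this is
Theorem 3.7 of \cite{TW}. For general $r$, it agrees with the picture described
in \cite{MMP}.
\end{example}

\end{document}
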